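# A power series proof of the growth and nodal laws for complexified horocycle eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubashinskiy determined the limiting nodal current of complexified quantum ergodic horocycle eigenfunctions on the hyperbolic plane, deducing it from a growth law. We give a short proof that uses one power series, one algebraic identity and a one-dimensional Laplace integral. We obtain the nodal theorem in full, under a weaker boundedness hypothesis, and compute the limiting density in the growth law. We also show that the growth law as originally stated needs a correction when the eigenvalue is not small compared with the magnetic field. We prove the corrected law in the whole original range.

## 1. Introduction

### Setting

Let $\mathbb H=\{x+iy:y>0\}$, with area $dA=y^{-2}dx\,dy$, and let
$$D^\tau=-y^2(\partial_x^2+\partial_y^2)+2i\tau y\,\partial_x .$$
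Let $\mu_L$ be the measure $dA\,d\theta$ on the energy surface $\{y\xi_1=1+\cos\theta,\ y\xi_2=\sin\theta\}\subset T^*\mathbb H$. We consider sequences satisfying the following hypothesis.

**(H)** We have $D^{\tau_n}u_n=s_n^2u_n$, with $s_n\ge0$, $\tau_n\to+\infty$ and $s_n/\tau_n\to0$. The sequence $u_n$ is bounded in $L^1_{\rm loc}(\mathbb H)$. It is *quantum ergodic*:
$$\langle \mathrm{Op}_{1/\tau_n}(a)u_n,u_n\rangle_{L^2(\mathbb H)}\to\int a\,d\mu_L\qquad\text{for all }a\in C_0^\infty(T^*\mathbb H).$$

We use the standard left quantization in the coordinates $(x,y)$, applied after a cutoff equal to $1$ near the projection of $\operatorname{supp}a$. As usual, the condition does not depend on this choice. We drop the index $n$ and put $\hbar=1/\tau$. Discarding finitely many terms, we assume $\tau\ge\max(1,s)$ and $u\not\equiv0$.

Complexify $(x,y)$ to $(X,Y)\in\mathbb C^2$. The right horocycles are the curves $\ell\mapsto\gamma(i-\ell)$ with $\gamma\in PSL_2(\mathbb R)$. Let $h_\ell(z_0,\theta)$ be the one leaving $z_0$ at angle $\theta$ to the horizontal, continued analytically in $\ell$. The *horocycle Grauert tube* is
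$$\mathcal G=\{h_{-it}(z_0,\theta):z_0\in\mathbb H,\ \theta\in\mathbb R/2\pi\mathbb Z,\ 0\le t<1\}\subset\mathbb C^2 .$$
Its slice with fixed $t$ is denoted $\Sigma_t$. On $\mathcal G$ put
$$B_0=\log\frac{2+(t^2-2t)(1+\cos\theta)}{2+(t^2+2t)(1+\cos\theta)} .$$

Weak convergence of functions means convergence of their integrals against continuous compactly supported functions. It does not depend on the choice of smooth positive density.

### Previous results

Zelditch [Z07] found the limiting distribution of complex zeros of ergodic Laplace eigenfunctions. Dubashinskiy [D22] treated the horocycle case. He assumes (H) and, in addition, that the $L^1$ norms of the $u_n$ on unit balls are bounded uniformly in the centre. His Theorems 1.2 and 1.3 state that the holomorphic extension $u^{\mathbb C}$ and its zero current $\mathcal Z$ satisfy
$$\tau^{1/2}|u^{\mathbb C}|^2e^{\tau B_0}\to b\quad\text{weakly on }\mathcal G\setminus\mathbb H, \tag{1}$$
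$$\tau^{-1}\mathcal Z\to\frac{i}{2\pi}\bar\partial\partial B_0\quad\text{as currents on }\mathcal G. \tag{2}$$
Here $b>0$ is an unspecified smooth function independent of the sequence.

That proof, the only one I know, starts from a specially tuned automorphic kernel and a computational global maximum lemma. It reduces a mollified composition of kernels to a pseudodifferential operator by complex stationary phase with almost analytic extensions. It then evaluates a saddle point integral in two complex variables.

On compact surfaces, quantum ergodicity is automatic in this regime; see Zelditch [Z92] and Dubashinskiy [D21]. Charles and Lefeuvre [CL] give a rate of convergence.

### The result

For $0<t<1$ define
$$S_{t,\varepsilon}(\phi)=2\log\frac{1-t}{|1-te^{i\phi}|}+2\varepsilon\arg(1-te^{i\phi}),\qquad \Psi(t,\varepsilon)=\max_\phi S_{t,\varepsilon}(\phi).$$
We shall see that $\Psi(t,\varepsilon)=t\varepsilon^2+O(\varepsilon^4)$, locally uniformly in $t$.

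**Theorem.** *Assume* (H). *Then $u$ extends to a holomorphic function $u^{\mathbb C}$ on $\mathcal G$, and the following hold.*

**(A)** *Weakly on $\mathcal G\setminus\mathbb H$, and on each slice $\Sigma_t$ with $0<t<1$,*
$$\tau^{1/2}\,|u^{\mathbb C}|^2\,e^{\tau B_0-\tau\Psi(t,s/\tau)}\to\sqrt{\pi/t}.$$

**(B)** *We have $\tau^{-1}\log|u^{\mathbb C}|^2\to-B_0$ in $L^1_{\rm loc}(\mathcal G)$, and* (2) *holds.*

Part (B) is the nodal theorem of [D22], with no condition at infinity. Part (A) gives (1), with $b=\sqrt{\pi/t}$, whenever $s^2/\tau\to0$.

**The correction in (A) is necessary.** Take Laplace eigenfunctions on a compact hyperbolic surface with eigenvalues $s_n^2\to\infty$. Apply $\tau_n$ successive Maass raising operators, where $\tau_n/s_n\to\infty$, and normalize. The resulting sequence is quantum ergodic by [D21, Theorem 1.6]. Its moduli are periodic, so it satisfies all the hypotheses of [D22]. Choose $\tau_n=\lceil s_n^3\rceil$, $\lceil s_n^2\rceil$ or $\lceil s_n^{3/2}\rceil$. By (A), the left side of (1) tends to
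$$\sqrt{\pi/t},\qquad e^t\sqrt{\pi/t},\qquad+\infty,$$
respectively. So (1) is false in the generality stated.

The factor is lost at the end of the proof of [D22, Proposition 5.1]. There an amplitude varying on the scale $1/s$ is frozen in a Laplace integral of width $\tau^{-1/2}$. The nodal law is unaffected, since the missing factor is $e^{o(\tau)}$.

### Method and credit

In suitable coordinates, the Taylor coefficients of $u^{\mathbb C}$ are the iterated Maass raisings of $u$. Their pairwise products satisfy an exact discrete transport equation, which carries equidistribution from $u$ to its raisings. Parseval's identity then gives the growth law.

Expansions in raising operators are classical [F, Za], as is the use of such products as a microlocal lift [Z87, W]. The idea that repeated raising moves semiclassical measures along geodesics appears in [D21, Theorem 1.5], where it is proved by WKB methods for Laplace eigenfunctions. Here the version we need follows directly from identity (5). The final passage from growth to zeros is the standard argument of [Z07], also used in [D22].

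The proof uses no result of [D21] or [D22]. Beyond elementary analysis, it uses three textbook tools: the elliptic parametrix, compactness of subharmonic functions and the Poincaré–Lelong formula.

## 2. Coordinates

Put $Z=X+iY$ and $\tilde Z=X-iY$. On $\{\operatorname{Im}Z>0>\operatorname{Im}\tilde Z\}$ we use the smooth coordinates $(z,w)\in\mathbb H\times\mathbb D$, where $\mathbb D$ is the unit disc, defined by
$$\tilde Z=\bar z,\qquad Z=\bar z+\frac{z-\bar z}{1-w}.$$
Equivalently, $w=(Z-z)/(Z-\bar z)$. The real plane $\mathbb H$ is $\{w=0\}$.

**Lemma 1.** *In these coordinates $\mathcal G=\mathbb H\times\mathbb D$, and*
$$t=|w|,\qquad B_0=2\log\frac{1-|w|}{|1-w|}. \tag{3}$$

*Proof.* Let $J(\zeta)=\zeta\cos\frac\theta2+\sin\frac\theta2$ and
$$\gamma(\zeta)=x_0+y_0\,\frac{\zeta\sin\frac\theta2-\cos\frac\theta2}{J(\zeta)}.$$
Every element of $PSL_2(\mathbb R)$ has this form. Since $\gamma(i)=x_0+iy_0$ and $\gamma'(i)=-y_0e^{i\theta}$, we have $h_\ell(x_0+iy_0,\theta)=\gamma(i-\ell)$.

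Along this curve $Z=\gamma(i-\ell)$ and $\tilde Z=\gamma(-i-\ell)$. Setting $\ell=-it$ gives
$$Z=\gamma(i+it),\qquad z=\gamma(i-it).$$
Every ordered pair of points of $\mathbb H$ arises in this way, so $\mathcal G=\mathbb H\times\mathbb D$. From $\gamma(p)-\gamma(q)=y_0(p-q)/(J(p)J(q))$ we get
$$|w|=t,\qquad 1-w=(1-t)\frac{J(i+it)}{J(i-it)}.$$
Finally, $2|J(i\pm it)|^2=2+(t^2\pm2t)(1+\cos\theta)$. ∎

## 3. The power series

The Maass operators are
$$K_\kappa=iy\partial_x+y\partial_y+\kappa=(z-\bar z)\partial_z+\kappa,\qquad L_\kappa=-iy\partial_x+y\partial_y-\kappa .$$
Direct multiplication gives
$$L_{\kappa+1}K_\kappa=-D^\kappa-\kappa(\kappa+1),\qquad K_\kappa L_{\kappa+1}=-D^{\kappa+1}-\kappa(\kappa+1).$$
In particular $D^{\kappa+1}K_\kappa=K_\kappa D^\kappa$. For $k\ge0$ put
$$\lambda_k=\sqrt{s^2+(\tau+k)(\tau+k+1)},\qquad\text{so that}\qquad \tau+k\le\lambda_k\le\tau+k+s+1.$$
Define $v_0=u$ and $v_{k+1}=\lambda_k^{-1}K_{\tau+k}v_k$. Then $D^{\tau+k}v_k=s^2v_k$, and hence
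$$K_{\tau+k}v_k=\lambda_kv_{k+1},\qquad L_{\tau+k+1}v_{k+1}=-\lambda_kv_k. \tag{4}$$

Let $j,k\ge0$ and $m=j-k$. The product rule and (4) give
$$K_{m-1}(v_j\bar v_{k+1})=\lambda_jv_{j+1}\bar v_{k+1}-\lambda_kv_j\bar v_k,$$
$$L_{m+1}(v_{j+1}\bar v_k)=\lambda_kv_{j+1}\bar v_{k+1}-\lambda_jv_j\bar v_k .$$
Their sum is the identity on which the proof rests:
$$\boxed{(\lambda_j+\lambda_k)\,(v_{j+1}\bar v_{k+1}-v_j\bar v_k)=K_{m-1}(v_j\bar v_{k+1})+L_{m+1}(v_{j+1}\bar v_k).} \tag{5}$$

Let $d$ be the hyperbolic distance to $i$, and let $\|\cdot\|_R$ be the $L^2(dA)$ norm on $\{d<R\}$.

**Lemma 2.** *For all $R,\delta>0$ and $k\ge0$:*

(a) $\|v_k\|_R\le(1+2\delta)^k\|u\|_{R+1/\delta}$;

(b) $\|v_k\|_R\le R'\|u\|_{R'}$, *where* $R'=R+1+2k/\tau$.

*Proof.* For $j=k$, identity (5) reads $\lambda_k(|v_{k+1}|^2-|v_k|^2)=\operatorname{Re}L_1(v_{k+1}\bar v_k)$. Let $a$ be real, Lipschitz and compactly supported. Then $\int aL_1f\,dA=-\int fL_0a\,dA$, and $|L_0a|=|\nabla a|$ is the hyperbolic length of the gradient. Therefore
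$$\int a|v_{k+1}|^2dA\le\int a|v_k|^2dA+\frac1{\lambda_k}\int|\nabla a|\,|v_k|\,|v_{k+1}|\,dA. \tag{6}$$

(a) Take $0\le p\le1$ with $p=1$ on $\{d\le R\}$, $p=0$ on $\{d\ge R+1/\delta\}$ and $|\nabla p|\le\delta$. Put $I_k=\|p^kv_k\|_{R+1/\delta}$. Since $\lambda_k\ge k+1$, inequality (6) with $a=p^{2k+2}$ gives
$$I_{k+1}^2\le I_k^2+2\delta I_kI_{k+1}.$$
Hence $I_{k+1}\le(1+2\delta)I_k$, which proves (a).

(b) For $r>0$ take $p=(r-d)_+$, $a=p^2$ and $a^\pm=(r\pm\hbar-d)_+^2$. Then
$$(a^+-a)(a-a^-)\ge\hbar^2p^2 .$$
Indeed, if $p\ge\hbar$, both factors are at least $\hbar p$. If $0<p<\hbar$, the first is at least $\hbar^2$ and the second equals $p^2$.

Since $|\nabla a|/\lambda_k\le2\hbar p$, the last term of (6) is at most
$$\int(a^+-a)|v_k|^2dA+\int(a-a^-)|v_{k+1}|^2dA.$$
Thus $\int a^-|v_{k+1}|^2dA\le\int a^+|v_k|^2dA$. Iterating,
$$\int(R+1-d)_+^2|v_k|^2dA\le\int(R'-d)_+^2|u|^2dA,$$
which proves (b). ∎

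**Lemma 3.** *Put $c_k=\lambda_0\cdots\lambda_{k-1}/k!$, with $c_0=1$. The function $u$ extends holomorphically to $\mathcal G$, and for each $w\in\mathbb D$*
$$u^{\mathbb C}(z,w)=(1-w)^\tau\sum_{k\ge0}c_kw^kv_k(z)\qquad\text{in }L^2_{\rm loc}(\mathbb H). \tag{7}$$

*Proof.* We have $c_{k+1}/c_k\to1$ as $k\to\infty$. By Lemma 2(a), the series $F=\sum c_kw^kv_k$ converges in $L^2_{\rm loc}(\mathbb H)$, locally uniformly in $w$. In the sense of distributions, $\partial_{\bar w}F=0$ and
$$\partial_wF=\sum c_kw^kK_{\tau+k}v_k=(K_0+\tau+w\partial_w)F.$$
So $f=(1-w)^\tau F$ is annihilated by the two vector fields
$$\partial_{\bar w}\qquad\text{and}\qquad(z-\bar z)\partial_z-(1-w)\partial_w.$$
These are pointwise independent and annihilate $Z$ and $\tilde Z$. They therefore span the antiholomorphic tangent space, and $f$ is holomorphic. It equals $u$ at $w=0$. ∎

## 4. Equidistribution

**Lemma 4.** *For fixed $m\ge0$ and $a\in C_0^\infty(\mathbb H)$,*
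$$\int a\,v_m\bar v_0\,dA\to2\pi\delta_{m0}\int a\,dA .$$
*In particular, $u$ is bounded in $L^2_{\rm loc}$.*

*Proof.* We have $av_m=Tu$ for a semiclassical differential operator $T$. Since $\hbar\lambda_j\to1$ for fixed $j$, its coefficients converge in $C_0^\infty$, and its limiting symbol is $a(1-y\xi_1+iy\xi_2)^m$. On the energy surface this equals $a(-e^{-i\theta})^m$, whose $\mu_L$-integral is the claimed limit. It remains to cut off large frequencies, so that (H) applies.

Take $\chi\in C_0^\infty(T^*\mathbb H)$ equal to $1$ near $\{z\in\operatorname{supp}a,\ y|\xi|\le3\}$. The operator $P=\hbar^2(D^\tau-s^2)$ annihilates $u$. Its symbol $y^2|\xi|^2-2y\xi_1-\hbar^2s^2$ is uniformly elliptic on $\{y|\xi|\ge3\}$. The elliptic parametrix [DZ, §E.2] therefore gives
$$T(1-\mathrm{Op}_\hbar\chi)=QP+E,$$
where the kernel of $E$ is uniformly $O(\hbar^\infty)$ and has fixed compact support. The $L^1_{\rm loc}$ bound gives $\langle Eu,u\rangle\to0$.

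Finally, $T\,\mathrm{Op}_\hbar\chi=\mathrm{Op}_\hbar(a_n)$, where $a_n\to\chi a(1-y\xi_1+iy\xi_2)^m$ in $C_0^\infty$. Quantum ergodicity and the Banach–Steinhaus theorem finish the proof. ∎

**Lemma 5.** *For fixed $m\ge0$, $M>0$ and $a\in C_0^\infty(\mathbb H)$,*
$$\int a\,v_{k+m}\bar v_k\,dA\to2\pi\delta_{m0}\int a\,dA\qquad\text{uniformly for }0\le k\le M\tau .$$

*Proof.* For $m\ge0$ set $\rho_m^n(k/\tau)=v_{k+m}\bar v_k$, and interpolate linearly to define $\rho_m^n(\sigma)$ for $\sigma\ge0$. Lemmas 2(b) and 4 give
$$\limsup_n\ \sup_{\sigma\le M}\int_{d<R}|\rho_m^n(\sigma)|\,dA\le C(R,M), \tag{8}$$
with a constant independent of $m$. By (5) and integration by parts, the functions $\sigma\mapsto\int a\rho_m^n(\sigma)\,dA$ are Lipschitz on $[0,M]$, uniformly in $n$.

By Arzelà–Ascoli and a diagonal argument, every subsequence has a further subsequence along which each $\rho_m^n(\sigma)$ converges weakly to a measure $\rho_m(\sigma)$, locally uniformly in $\sigma$. It suffices to show that $\rho_m(\sigma)=2\pi\delta_{m0}$.

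Put $\rho_{-m}=\bar\rho_m$. Divide (5) by $\lambda_{k+m}+\lambda_k=2\tau(1+k/\tau+o(1))$ and sum over $k<\sigma\tau$. The Riemann sums converge and give, in integrated form,
$$2(1+\sigma)\,\partial_\sigma\rho_m=K_{m-1}\rho_{m-1}+L_{m+1}\rho_{m+1}. \tag{9}$$
This holds for $m\ge0$, and by conjugation for all $m\in\mathbb Z$.

By (8), the series $\rho(\sigma)=\sum_m\rho_m(\sigma)e^{im\phi}$ defines a distribution on $\mathbb H\times S^1$. The equations (9) say that
$$(1+\sigma)\partial_\sigma\rho=V\rho,\qquad V=-y\sin\phi\,\partial_x+y\cos\phi\,\partial_y+\sin\phi\,\partial_\phi .$$
The real vector field $V$ is complete: it generates the geodesic flow, with $\phi$ measured from the vertical. Hence $\rho(\sigma)$ is the pullback of $\rho(0)$ by this flow at time $\log(1+\sigma)$. By Lemma 4, $\rho(0)$ is the constant $2\pi$. So $\rho(\sigma)=2\pi$ for every $\sigma$. ∎

We can now prove the growth law with an exact normalization.

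**Proposition 6.** *Let $N(t)=\sum_kc_k^2t^{2k}$. Then*
$$\Phi:=\frac{|u^{\mathbb C}|^2}{|1-w|^{2\tau}N(|w|)}\to2\pi$$
*weakly on each slice $\Sigma_t$, and weakly on $\mathcal G$.*

*Proof.* Fix $t_0\in(0,1)$. All estimates below are uniform for $0\le t\le t_0$. Write $w=te^{i\phi}$ and $q_k=c_kt^k/\sqrt{N(t)}$, so that $\sum q_k^2=1$. For $m\ge0$ and $a\in C_0^\infty(\mathbb H)$, formula (7) and Parseval's identity give
$$\frac1{2\pi}\iint a(z)e^{-im\phi}\,\Phi\,dA\,d\phi=\sum_{k\ge0}q_kq_{k+m}\int a\,v_{k+m}\bar v_k\,dA. \tag{10}$$

Choose $M$ with $\beta:=t_0(1+2/M)<1$. For $k\ge M\tau$,
$$q_{k+1}=\frac{t\lambda_k}{k+1}\,q_k\le\beta q_k.$$
Hence $q_k\le\beta^{k/2-1}$ for $k\ge2M\tau$. Apply Lemma 2(a) with $(1+2\delta)\sqrt\beta<1$. For every $R$ we obtain
$$\sum_{k>2M\tau}q_k\bigl(1+\|v_k\|_R\bigr)\to0 .$$
So the terms with $k>2M\tau$ contribute $o(1)$ to (10).

Lemma 5 applies to the remaining terms. Their weights $q_kq_{k+m}$ have sum at most $1$, and for $m=0$ this sum tends to $1$. Thus (10) tends to $2\pi\delta_{m0}\int a\,dA$. Negative $m$ follow by conjugation.

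Since $\Phi\ge0$, the case $m=0$ bounds its local mass on the slices uniformly. Approximating a test function by finite sums of functions $a(z)e^{im\phi}$ gives weak convergence on each slice. Integration in $t$, with dominated convergence, gives weak convergence on $\mathcal G$. ∎

## 5. Proof of (A)

By (3),
$$|u^{\mathbb C}|^2e^{\tau B_0}=\Phi\cdot(1-t)^{2\tau}N(t).$$
In view of Proposition 6, it suffices to show that
$$(1-t)^{2\tau}N(t)\sim\frac{e^{\tau\Psi(t,s/\tau)}}{2\sqrt{\pi\tau t}} \tag{11}$$
uniformly for $t$ in compact subsets of $(0,1)$.

Let $\nu=\sqrt{s^2-1/4}$, taken nonnegative if $s\ge1/2$ and imaginary otherwise. In both cases $|\nu-s|\le1/2$. With $\alpha_\pm=\tau+\frac12\pm i\nu$ we have $\lambda_k^2=(\alpha_++k)(\alpha_-+k)$. The binomial series therefore gives
$$N(t)=\frac1{2\pi}\int_{-\pi}^{\pi}(1-w)^{-\alpha_+}(1-\bar w)^{-\alpha_-}\,d\phi,\qquad w=te^{i\phi}.$$
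With $\varepsilon=s/\tau$, this reads
$$(1-t)^{2\tau}N(t)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\tau S_{t,\varepsilon}(\phi)}\;\frac{e^{2(\nu-s)\arg(1-w)}}{|1-w|}\,d\phi. \tag{12}$$
The last fraction is uniformly bounded in $C^1$ and equals $1/(1-t)$ at $\phi=0$.

The real phase $S_{t,0}$ has its unique maximum on the circle at $\phi=0$, and
$$S_{t,\varepsilon}(\phi)=-\frac{t\phi^2}{(1-t)^2}-\frac{2\varepsilon t\phi}{1-t}+O(\phi^4+\varepsilon|\phi|^3).$$
So for small $\varepsilon$ the maximum of $S_{t,\varepsilon}$ is unique and nondegenerate. It lies at $\phi=O(\varepsilon)$, its value is $\Psi=t\varepsilon^2+O(\varepsilon^4)$, and the second derivative there tends to $-2t/(1-t)^2$.

Laplace's method applies uniformly in these parameters. It shows that (12) is asymptotic to
$$\frac1{2\pi}\cdot\frac1{1-t}\cdot\sqrt{\frac{\pi(1-t)^2}{\tau t}}\;e^{\tau\Psi(t,\varepsilon)}.$$
This is (11). ∎

## 6. Proof of (B)

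We use the following compactness theorem [H, Theorem 4.1.9]. Let $g_n$ be subharmonic functions on a connected open set, locally uniformly bounded above, which do not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $g$. Along this subsequence,
$$\limsup_n\max_Q(g_n+f)\le\max_Q(g+f) \tag{13}$$
for every compact set $Q$ and continuous function $f$.

Take the plurisubharmonic functions $g_n=\tau^{-1}\log|u^{\mathbb C}|^2$ on $\mathcal G\subset\mathbb C^2$. Let $Q\subset\mathcal G\setminus\mathbb H$ be a closed Euclidean ball. Since $\Psi(t,s/\tau)\to0$ uniformly on $Q$, part (A) gives
$$\int_Qe^{\tau(g_n+B_0)}=e^{o(\tau)}.$$
It follows that
$$\max_Q(g_n+B_0)\to0. \tag{14}$$
The lower bound in (14) is immediate. For the upper bound, apply the sub-mean inequality to $|u^{\mathbb C}|^2$ on balls of small radius $\eta$ centred in $Q$, and use the integral estimate on a slightly larger ball. This bounds the upper limit by the oscillation of $B_0$ on the small balls, which tends to $0$ with $\eta$.

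By (14), the $g_n$ are locally uniformly bounded above off $\{w=0\}$. Since $u^{\mathbb C}$ is holomorphic in $w$ for fixed $z$, the maximum principle extends this bound across $\{w=0\}$. Also, (14) excludes locally uniform convergence to $-\infty$ along any subsequence.

Hence every subsequence has a further subsequence converging in $L^1_{\rm loc}(\mathcal G)$ to a subharmonic function $g$. By (14), $g+B_0\le0$ almost everywhere off $\mathbb H$. By (13) and (14), $\max_Q(g+B_0)\ge0$ for every ball $Q$ as above. Shrinking $Q$ to a point and using upper semicontinuity gives $g+B_0\ge0$ off $\mathbb H$. As $\mathbb H$ has measure zero in $\mathcal G$, we have $g=-B_0$ almost everywhere. So the whole sequence converges to $-B_0$ in $L^1_{\rm loc}(\mathcal G)$.

The Poincaré–Lelong formula $\mathcal Z=\frac i\pi\partial\bar\partial\log|u^{\mathbb C}|$ now gives
$$\tau^{-1}\mathcal Z=\frac i{2\pi}\partial\bar\partial g_n\to-\frac i{2\pi}\partial\bar\partial B_0=\frac i{2\pi}\bar\partial\partial B_0 .\qquad∎$$

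**Negative fields.** If $\tau\to-\infty$, apply the theorem to $\bar u$, which satisfies $D^{-\tau}\bar u=s^2\bar u$. The involution $\imath(X,Y)=(\bar X,\bar Y)$ exchanges $Z$ and $z$, so it preserves $\mathcal G$ and $t$. Moreover $|u^{\mathbb C}|=|(\bar u)^{\mathbb C}|\circ\imath$. Thus (A) and (B) hold with $|\tau|$ and $B_0\circ\imath$ in place of $\tau$ and $B_0$.
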